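# Bergman kernels and Gaussian weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We give a short proof of the theorem of Berndtsson and Păun on the positivity of the relative $m$-Bergman kernel metric. The metric is obtained directly on the whole total space, singular fibers included, as a decreasing limit of Bergman kernels with Gaussian weights. The positivity and the monotonicity of these kernels come from a single inequality, which is Hörmander's estimate applied to an extremal section.*

## §0 Introduction

The purpose of this note is to prove the following result, Theorem 0.1 of [5].

**0.1 Theorem (Berndtsson–Păun).** *Let $p:X\to Y$ be a surjective projective map of connected complex manifolds, let $m\ge1$, and let $L\to X$ be a line bundle with a possibly singular metric $e^{-\varphi}$. Suppose that:*

1) *the curvature current of $e^{-\varphi}$ is semipositive;*

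2) *over some generic point $y\in Y$ there is a non-zero $u\in H^0(X_y,mK_{X_y}+L)$ with*
$$\ell_y(u):=\int_{X_y}|u|^{2/m}e^{-\varphi/m}<\infty .$$

*Then $mK_{X/Y}+L$ carries a metric with semipositive curvature current, whose restriction to every generic fiber is the $m$-Bergman kernel metric.*

As in [5], a *generic* point is a regular value $y$ such that every section of $mK_{X/Y}+L$ over $X_y$ extends to a neighborhood of $X_y$. The $m$-Bergman kernel metric is defined on the smooth fibers by the local weights $m\log B$, where, in a local frame,
$$B(x):=\sup\{|u(x)|^{2/m}:\ \ell_{p(x)}(u)\le1\}.$$
In integrals we set $0\cdot\infty=0$. Thus $B=0$ on a fiber where $\varphi\equiv-\infty$.

Our method is to replace the integral over a fiber by a Gaussian integral over the total space. Let $r=\dim Y$, and let $D\Subset D'\subset\mathbb C^r$ be coordinate balls in $Y$ such that $p^{-1}(D')$ embeds over $D'$ as a closed submanifold of $\mathbb P^q\times D'$. Let $M$ be a connected component of $p^{-1}(D)$. The coordinates trivialize $K_Y$, so they identify $K_{X/Y}$ with $K_M$. For $F\in H^0(M,mK_M+L)$, $\lambda>0$ and $y\in\mathbb C^r$, put
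$$\gamma_\lambda(t):=\Big(\frac\lambda\pi\Big)^re^{-\lambda|t|^2},\qquad I_{\lambda,y}(F):=\int_M|F|^{2/m}e^{-\varphi/m}\,\gamma_\lambda(p-y),$$
and define, at *every* point $x\in M$,
$$B_\lambda(x):=\sup\{|F(x)|^{2/m}:\ I_{\lambda,p(x)}(F)\le1\}.$$
A translation of the coordinates on $D'$ does not change $B_\lambda$.

**0.2 Theorem.** *Assume hypothesis 1) of 0.1.*

(a) *The weight $\log B_\lambda$ is plurisubharmonic (psh) on $M$, or identically $-\infty$. As $\lambda\to\infty$, $B_\lambda$ decreases to a limit $B_\infty$.*

(b) *On every generic fiber, $B_\infty=B$.*

Theorem 0.1 follows by gluing the weights $m\log B_\infty$.

Let us compare this with the earlier arguments. The original proof has two stages. Positivity over the generic locus comes from [4], which builds on the curvature theorem of [2]. The metric is then bounded near the remaining fibers by an $L^{2/m}$ version of the Ohsawa–Takegoshi theorem [19], and extended across them.

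Guan and Zhou [16] observed that the psh variation of Bergman kernels also follows from the sharp extension theorem of [6], [16]. The pluricanonical case is treated along these lines in [8] and [17]; see also [20]. For a general singular $\varphi$, the argument of [8] calls on the strong openness theorem as well. In [13], fiber powers take the place of the sharp constant. The shortest route known to us combines the method of Guan and Zhou with B.-Y. Chen's recent proof [10] of the sharp extension theorem.

Here the two stages merge into one. Part (a) uses neither a curvature formula nor an extension theorem, and its proof does not distinguish smooth fibers from singular ones. There is therefore no estimate to make near the singular fibers, and no metric to extend. Both assertions of (a) follow from inequality (2) below. For continuous $\varphi$, part (b) needs only the same inequality and a normal families argument. A general $\varphi$ requires one further approximation argument.

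Several ideas are borrowed.

- The closest work is [10], where the weight $-k\log(1-|t|^2)$ is lowered step by step by applying Hörmander's estimate to $\bar tF$ minus its Bergman projection. For $m=1$, our A.1.1 (ii) is a continuous Gaussian counterpart of that argument. Monotonicity along weights which concentrate on a subvariety is the method of Berndtsson and Lempert [3].
- Positivity is extracted from Hörmander's estimate by means of concentrated weights in [1] and [12]. The real model for (2) is the variance inequality of Brascamp and Lieb [7].
- The passage from $L^2$ to $L^{2/m}$ through the weight (1) and Hölder's inequality comes from [4], [5]; it is applied to extremal sections in [17] and [9]. The iteration in B.2 is that of [5], except that we let the weight move, so that no integrable extension is needed to start it.

## §A. The Gaussian kernels

Besides basic facts on Stein manifolds and psh functions, we quote three classical results. Only the first is needed in this section.

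**(H)** (Hörmander [18], Demailly [11, Théorème 5.1].) Let $M$ be a weakly pseudoconvex Kähler manifold, $f$ a holomorphic function on $M$, and $(E,e^{-\psi})$ a line bundle with a singular metric such that $i\partial\bar\partial\psi\ge\lambda\, i\,df\wedge d\bar f$, where $\lambda>0$. For every square integrable $F\in H^0(M,K_M+E)$, the equation $\bar\partial v=d\bar f\wedge F$ has a solution with
$$\lambda\int_M|v|^2e^{-\psi}\le\int_M|F|^2e^{-\psi}.$$

**(R)** ([14, Theorem 5.5].) A psh function on a Stein manifold is the limit of a decreasing sequence of smooth psh functions.

**(G)** (Grauert's coherence and base change theorems [15].) The sheaf $p_*(mK_{X/Y}+L)$ is coherent, and almost every point of $Y$ is generic.

We also record a compactness principle. Weights are locally bounded above, and $|f|^{2/m}$ is psh when $f$ is holomorphic. Hence the mean value inequality, Montel's theorem and Fatou's lemma give the following.

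**(C)** Let $M_k$ be open sets increasing to $M$, let $\varphi_k$ be upper semicontinuous weights decreasing to $\varphi$, and let $\gamma>0$ be continuous. Suppose that holomorphic sections $F_k$ on $M_k$ satisfy $\int_{M_k}|F_k|^{2/m}e^{-\varphi_k/m}\gamma\le c+o(1)$. Then a subsequence converges locally uniformly to a section $F$ with $\int_M|F|^{2/m}e^{-\varphi/m}\gamma\le c$.

### §A.1 An inequality for extremal sections

In this paragraph $M$ is any connected weakly pseudoconvex Kähler manifold, $p:M\to\mathbb C^r$ is any bounded holomorphic map, and $(L,e^{-\varphi})$ is semipositively curved. We define $I_{\lambda,y}$ as before. Since $p$ is bounded, the finiteness of $I_{\lambda,y}(F)$ does not depend on $(\lambda,y)$, and we may differentiate in these parameters under the integral sign.

**A.1.1 Lemma.** *Let $Z\subset p^{-1}(0)$, and let $\mathcal A$ be the set of sections in $H^0(M,mK_M+L)$ with prescribed values on $Z$. Suppose that*
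$$N(\lambda):=\inf_{F\in\mathcal A}I_{\lambda,0}(F)$$
*is finite. Then the infimum is attained, and:*

(i) *if $F$ attains $N(\lambda)$, the complex Hessian of $y\mapsto I_{\lambda,y}(F)$ at $y=0$ is negative semidefinite;*

(ii) *$N$ is a non-decreasing function of $\lambda$.*

*Proof.* A minimizer $F$ exists by (C). If $0\in\mathcal A$ there is nothing to prove, so we assume $0\notin\mathcal A$; then $N>0$. Consider the psh weight
$$\psi_F:=\Big(1-\frac1m\Big)\log|F|^2+\frac\varphi m\tag{1}$$
on $(m-1)K_M+L$, and the Hilbert norm
$$\|G\|^2:=\int_M|G|^2e^{-\psi_F}\gamma_\lambda(p).$$
We have $\|F\|^2=I_{\lambda,0}(F)$. For $G\in\mathcal A$, minimality and Hölder's inequality give
$$I_{\lambda,0}(F)\le I_{\lambda,0}(G)\le\|G\|^{2/m}I_{\lambda,0}(F)^{1-1/m}.$$
Hence $F$ also minimizes $\|\cdot\|$ in $\mathcal A$.

Let $\xi\in\mathbb C^r$ be a unit vector, and put $f:=\sum_j\bar\xi_jp_j$. This bounded holomorphic function vanishes on $Z$. So $F+fG\in\mathcal A$ for every holomorphic $G$ of finite norm, and consequently $F\perp fG$. In other words, $\bar fF$ is orthogonal to all such $G$, which means that it is the solution of least norm of $\bar\partial v=d\bar f\wedge F$. Applying (H) with the weight $\psi_F+\lambda|p|^2$, we obtain
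$$\lambda\|\bar fF\|^2\le\|F\|^2.\tag{2}$$

This proves (i), because
$$\frac{\partial^2}{\partial\tau\,\partial\bar\tau}\Big|_{\tau=0}I_{\lambda,\tau\xi}(F)=\lambda^2\|\bar fF\|^2-\lambda\|F\|^2 .$$

For (ii), note that $\partial_\lambda\gamma_\lambda(p)=(r/\lambda-|p|^2)\gamma_\lambda(p)$. The functions $\lambda\mapsto\log I_{\lambda,0}(G)$, for $G\in\mathcal A$ of finite integral, are therefore locally Lipschitz, uniformly in $G$. So $N$ is locally Lipschitz. Let $\lambda$ be a point where $N$ is differentiable, and let $F$ attain $N(\lambda)$. Then $N(\mu)\le I_{\mu,0}(F)$ for all $\mu$, with equality at $\mu=\lambda$, so the two sides have the same derivative there. By (2),
$$N'(\lambda)=\frac r\lambda\|F\|^2-\sum_{j=1}^r\|\bar p_jF\|^2\ge0.\qquad\square$$

### §A.2 Positivity and monotonicity

We return to the manifold $M$ of the introduction. As a closed submanifold of $\mathbb P^q\times D$, it is Kähler and weakly pseudoconvex.

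*Proof of 0.2 (a).* If $x_k\to x$ and $I_{\lambda,p(x_k)}(F_k)\le1$, then $I_{\lambda,p(x)}(F_k)\le1+o(1)$, since $p$ is bounded. By (C), the function $B_\lambda$ is finite and upper semicontinuous, and the supremum defining it is attained.

Fix $x$ with $B_\lambda(x)>0$; this condition does not depend on $\lambda$. Translate the coordinates so that $p(x)=0$, and apply A.1.1 with $Z=\{x\}$ and the prescribed value $F(x)=1$. Then $N(\lambda)=1/B_\lambda(x)$, so $B_\lambda(x)$ is non-increasing in $\lambda$ by (ii).

Let $F$ be a minimizer. The function
$$g(x'):=\frac1m\log|F(x')|^2-\log I_{\lambda,p(x')}(F)$$
is smooth near $x$ and satisfies $g\le\log B_\lambda$, with equality at $x$. Its first term is pluriharmonic near $x$. Since $-i\partial\bar\partial\log I\ge-I^{-1}\,i\partial\bar\partial I$, assertion (i) shows that $i\partial\bar\partial g\ge0$ at $x$.

These minorants force $\log B_\lambda$ to be psh. Indeed, take a closed complex disc in a chart, with coordinate $\tau$, and a harmonic polynomial $h$ with $\log B_\lambda\le h$ on its boundary. Suppose that this inequality fails inside. For small $\varepsilon>0$, the function $\log B_\lambda-h+\varepsilon|\tau|^2$ then has a finite maximum at an interior point. If $g$ is the minorant at that point, $g-h+\varepsilon|\tau|^2$ has both a local maximum and a strictly positive Laplacian there, which is impossible. $\square$

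## §B. The limit metric

It remains to compute $B_\infty$ on the generic fibers. In B.1 and B.2 we fix a regular value in $D$ and translate it to $0$. We write $V:=M\cap X_0$; this is a union of components of the compact manifold $X_0$.

### §B.1 The upper bound

**B.1.1 Proposition.** *We have $B_\infty\le B$ on $V$.*

*Proof.* Fix $x\in V$, and choose $F_\lambda$ with $I_{\lambda,0}(F_\lambda)\le1$ and $|F_\lambda(x)|^{2/m}=B_\lambda(x)$. Cover $V$ by finitely many charts $W_\alpha\times\{|t|<\delta\}$ on which $p(z,t)=t$ and $L$ is trivial. Choose continuous functions $\chi_\alpha\ge0$, compactly supported in these charts, such that $\sum\chi_\alpha\le1$, with equality on $V$.

The substitution $t=s/\sqrt\lambda$ turns the measure with density $\gamma_\lambda(t)$ into the measure with density $\gamma_1(s)$. By the mean value inequality, the local expressions $F_\lambda(z,s/\sqrt\lambda)$ are therefore uniformly bounded on compact subsets of $W_\alpha\times\mathbb C^r$ as $\lambda\to\infty$. Along a subsequence they converge locally uniformly to holomorphic functions $g_\alpha(z,s)$. In particular $F_\lambda|_V$ converges to a section $u$ with local expressions $g_\alpha(z,0)$, and $|u(x)|^{2/m}=B_\infty(x)$. We extend $u$ by zero to the other components of $X_0$. Then
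$$\begin{aligned}
\ell_0(u)&=\sum_\alpha\int_{W_\alpha}|g_\alpha(z,0)|^{2/m}\,(\chi_\alpha e^{-\varphi/m})(z,0)\\
&\le\sum_\alpha\int_{W_\alpha\times\mathbb C^r}|g_\alpha(z,s)|^{2/m}\,(\chi_\alpha e^{-\varphi/m})(z,0)\,\gamma_1(s)\\
&\le\liminf I_{\lambda,0}(F_\lambda)\le1 .
\end{aligned}$$
The first inequality is the mean value inequality in $s$. The second is Fatou's lemma along the subsequence, together with the lower semicontinuity of $e^{-\varphi/m}$. Hence $B_\infty(x)\le B(x)$. $\square$

### §B.2 The lower bound

**B.2.1 Proposition.** *Let $u$ be a section over $X_0$ with $\ell_0(u)\le1$ which extends holomorphically to a neighborhood of $X_0$. For each $\lambda>0$ there is $F\in H^0(M,mK_M+L)$ with $F=u$ on $V$ and $I_{\lambda,0}(F)\le1$. Consequently $B_\infty\ge|u|^{2/m}$ on $V$.*

*Proof.* We may assume $u|_V\not\equiv0$. By (G) and Cartan's Theorem A, $u$ is the restriction of a section $U$ defined on $p^{-1}(D')$. If $\varphi$ is finite and continuous, A.1.1 (ii) with $Z=V$ already gives the result:
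$$N(\lambda)\le\lim_{\mu\to\infty}I_{\mu,0}(U)\le\ell_0(u)\le1 .$$
For a general $\varphi$ we approximate, first in $L^2$ and then in $L^{2/m}$.

*Step 1.* We claim the following. If $\psi\not\equiv-\infty$ is a psh weight on $E:=(m-1)K_M+L$ and $\int_V|u|^2e^{-\psi}\le1$, then $u|_V$ has a holomorphic extension $G$ to $M$ with
$$\int_M|G|^2e^{-\psi}\gamma_\lambda(p)\le1.\tag{3}$$

Remove from $M$ a hyperplane section containing no component of $V$. What remains is Stein, so it carries a section of $E$ which does not vanish identically on any component of $V$. Remove the zero set of this section too. We obtain a connected Stein manifold $M'$ on which $E$ is trivial, and $V\cap M'$ is dense in $V$.

By (R), there are smooth psh weights $\psi_k\downarrow\psi$ on $M'$. Exhaust $M'$ by an increasing sequence of connected Stein open sets $M_k\Subset M'$. Choose continuous functions $0\le\chi_k\le1$, compactly supported in $M'$ and equal to $1$ on $M_k$. We apply A.1.1 (ii) on $M_k$, with $m=1$, to the bundle $(E,e^{-\psi_k})$ and the set $Z=V\cap M_k$. It gives an extension $G_k$ of $u|_Z$ such that
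$$\int_{M_k}|G_k|^2e^{-\psi_k}\gamma_\lambda(p)\le\lim_{\mu\to\infty}\int_{M'}\chi_k|U|^2e^{-\psi_k}\gamma_\mu(p)=\int_V\chi_k|u|^2e^{-\psi_k}\le1 .$$
The equality holds because $p$ is a submersion along $V$. By (C), a subsequence of $(G_k)$ converges to a section $G$ on $M'$ which satisfies (3). Since $\psi$ is locally bounded above, $G$ is locally square integrable on $M$. It therefore extends across the two hypersurfaces we removed, and $G=u$ on $V$ by density. This proves the claim.

*Step 2.* Choose a smooth weight $\varphi_0$ on $L$, with no condition on its curvature. Since $M\Subset p^{-1}(D')$, we can add a constant to it so that $\varphi_0\ge\varphi$ on $M$ and $\int_M|U|^{2/m}e^{-\varphi_0/m}\gamma_\lambda(p)\le1$. The weights defined by
$$\varphi_{k+1}:=\frac1m\,\varphi+\Big(1-\frac1m\Big)\varphi_k$$
decrease to $\varphi$. Starting from $F_0:=U$, we construct extensions $F_k$ of $u|_V$ to $M$ such that
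$$\int_M|F_k|^{2/m}e^{-\varphi_k/m}\gamma_\lambda(p)\le1.\tag{4}$$

Given $F_k$, let $\psi:=\psi_{F_k}$ be the weight (1). It is formed with $\varphi$ itself, so it is psh. On $V$ we have $|u|^2e^{-\psi}=|u|^{2/m}e^{-\varphi/m}$, hence Step 1 provides an extension $F_{k+1}$ satisfying (3). Almost everywhere,
$$|F_{k+1}|^{2/m}e^{-\varphi_{k+1}/m}=\big(|F_{k+1}|^2e^{-\psi}\big)^{1/m}\big(|F_k|^{2/m}e^{-\varphi_k/m}\big)^{1-1/m},$$
so Hölder's inequality gives (4) for $k+1$. By (C), a subsequence of $(F_k)$ converges to the required section $F$. $\square$

### §B.3 End of the proof

*Proof of 0.2 (b).* On a generic fiber, B.2.1 applies to every $u$ with $\ell_0(u)\le1$. Hence $B_\infty\ge B$ there, and B.1.1 gives equality. $\square$

*Proof of 0.1.* The manifolds $M$ cover $X$. On each of them, $m\log B_\infty$ transforms as a weight of $mK_{X/Y}+L$. By 0.2 (a) it is a decreasing limit of psh weights, so it is psh or identically $-\infty$. By 0.2 (b) it equals $m\log B$ on the generic fibers.

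These fibers fill a set of full measure, by (G) and because $p$ is a submersion outside a proper analytic subset. Two psh functions which agree almost everywhere are equal, so our weights glue to a weight on $X$. By hypothesis 2) it is finite at some point. As $X$ is connected, it defines a metric with semipositive curvature current, and this metric is the $m$-Bergman kernel metric on every generic fiber. $\square$

**B.3.1 Remark.** The uniform estimate of [5, A.2.3] is also recovered. We have $B_\infty\le B_1$, and on a compact subset of a coordinate ball $\Omega\Subset M$ the mean value inequality gives $B_1\le C\exp(\sup_\Omega\varphi/m)$. The constant $C$ is independent of $m$, $L$ and $\varphi$.

**B.3.2 Remark.** Propositions B.1.1 and B.2.1 hold on every smooth fiber, generic or not. On such a fiber, $B_\infty$ therefore lies between the kernel formed with the locally extendable sections and the kernel formed with all sections. In [5, A.2.6] the first of these comparisons is proved for continuous $\varphi$ and expected in general.

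## References

[1] Berndtsson, B.: *Prekopa's theorem and Kiselman's minimum principle for plurisubharmonic functions;* Math. Ann. **312** (1998), 785–792.

[2] Berndtsson, B.: *Curvature of vector bundles associated to holomorphic fibrations;* Ann. of Math. **169** (2009), 531–560.

[3] Berndtsson, B., Lempert, L.: *A proof of the Ohsawa–Takegoshi theorem with sharp estimates;* J. Math. Soc. Japan **68** (2016), 1461–1472.

[4] Berndtsson, B., Păun, M.: *Bergman kernels and the pseudoeffectivity of relative canonical bundles;* Duke Math. J. **145** (2008), 341–378.

[5] Berndtsson, B., Păun, M.: *Bergman kernels and subadjunction;* arXiv:1002.4145.

[6] Błocki, Z.: *Suita conjecture and the Ohsawa–Takegoshi extension theorem;* Invent. Math. **193** (2013), 149–158.

[7] Brascamp, H. J., Lieb, E. H.: *On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation;* J. Funct. Anal. **22** (1976), 366–389.

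[8] Cao, J.: *Ohsawa–Takegoshi extension theorem for compact Kähler manifolds and applications;* arXiv:1404.6937.

[9] Cao, J., Păun, M.: *Human variations on AI mathematics;* arXiv:2611.03225.

[10] Chen, B.-Y.: *The weight-lowering technique and the Ohsawa–Takegoshi extension theorem;* arXiv:2612.27301.

[11] Demailly, J.-P.: *Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète;* Ann. Sci. École Norm. Sup. **15** (1982), 457–511.

[12] Deng, F., Ning, J., Wang, Z., Zhou, X.: *Positivity of holomorphic vector bundles in terms of $L^p$-conditions of $\bar\partial$;* arXiv:2001.01762.

[13] Deng, F., Wang, Z., Zhang, L., Zhou, X.: *New characterizations of plurisubharmonic functions and positivity of direct image sheaves;* arXiv:1809.10371.

[14] Fornæss, J. E., Narasimhan, R.: *The Levi problem on complex spaces with singularities;* Math. Ann. **248** (1980), 47–72.

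[15] Grauert, H.: *Ein Theorem der analytischen Garbentheorie und die Modulräume komplexer Strukturen;* Publ. Math. IHÉS **5** (1960), 5–64.

[16] Guan, Q., Zhou, X.: *A solution of an $L^2$ extension problem with an optimal estimate and applications;* Ann. of Math. **181** (2015), 1139–1208.

[17] Hacon, C., Popa, M., Schnell, C.: *Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and Păun;* arXiv:1611.08768.

[18] Hörmander, L.: *$L^2$ estimates and existence theorems for the $\bar\partial$ operator;* Acta Math. **113** (1965), 89–152.

[19] Ohsawa, T., Takegoshi, K.: *On the extension of $L^2$ holomorphic functions;* Math. Z. **195** (1987), 197–204.

[20] Păun, M., Takayama, S.: *Positivity of twisted relative pluricanonical bundles and their direct images;* J. Algebraic Geom. **27** (2018), 211–272.
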